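\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rk}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Kcw}{\operatorname{K\text{-}cw}}
\newcommand{\cw}{\overline{\operatorname{cw}}}
\newcommand{\waist}{\operatorname{waist}_2}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\HH}{\mathcal H^2}

\begin{document}

\title{K-Cowaist and Holonomy: Waist and Scalar Curvature on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Twisted Dirac operators bound scalar curvature in terms of area through Gromov's K-cowaist, and the same bound is conjectured for the $2$-waist. We show that the waist cannot be estimated by the K-cowaist. On every sphere of dimension at least four there are conformally round metrics with bounded K-cowaist and arbitrarily large waist. We also show that the K-cowaist inequality has no converse on the three-sphere. There are metrics on $S^3$ with bounded K-cowaist for which the best lower scalar curvature bound, among all closed manifolds that dominate them in area, is arbitrarily close to zero. Both sets of examples come from adiabatic limits. The bound on the K-cowaist is obtained from holonomy, and it holds for families of bundles of any rank.
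\end{abstract}

\section{Introduction}

The K-area, now called the K-cowaist, was introduced by Gromov \cite{g1} to measure how much twisted Dirac operators say about the scalar curvature of a Riemannian manifold. Let $(X,g)$ be closed, oriented and of dimension $n$. For a Hermitian vector bundle $E$ with unitary connection, let $\|R^E\|$ be the supremum of the operator norms $\|R^E(e_1,e_2)\|$ over orthonormal pairs. If $n$ is even, one sets
\begin{equation}\label{kcw}
\Kcw(X,g)=\sup_E\|R^E\|^{-1},
\end{equation}
where $E$ runs over the bundles with a nonzero Chern number. If $n$ is odd, one stabilizes by a line or a circle \cite{g1}. Alternatively, one uses the connections $d+t\,u^{-1}du$, $0\le t\le 1$, given by maps $u$ from $X$ to a unitary group \cite{lsw,sh}. Further variants are studied in \cite{bh,wx}.

Say that a closed oriented Riemannian $n$-manifold $Y$ \emph{dominates} $(X,g)$ if there is a smooth map $Y\to X$ of nonzero degree that does not increase the area of any surface. Put
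\[
\Sc^{\max}(X,g)=\sup\big\{\min\Sc_Y:\ Y\text{ is spin and dominates }(X,g)\big\}.
\]
In particular, every metric $g'\ge g$ on a spin manifold $X$ competes in this supremum. The basic result is the K-cowaist inequality \cite{g1}, \cite[\S4.1.4]{g3}.

\begin{theo}[Gromov]\label{gr}
There is a constant $a_n$ such that, whenever $\Sc^{\max}(X,g)>0$,
\begin{equation}\label{ineq}
\Sc^{\max}(X,g)\cdot\Kcw(X,g)\le a_n .
\end{equation}
\end{theo}

A more elementary measure of two dimensional size is the waist
\[
\waist(X,g)=\inf_F\ \sup_{z\in Z}\ \HH_g\big(F^{-1}(z)\big).
\]
Here $\HH_g$ is Hausdorff measure, and $F:X\to Z$ runs over the continuous maps to simplicial complexes of dimension at most $n-2$. Gromov conjectures that $\Sc_X\ge\Lambda>0$ bounds the waist by a constant times $1/\Lambda$, just as it bounds the K-cowaist \cite[\S\S3.10, 4.1.4]{g3}. This is known for $n=3$ by the work of Marques--Neves \cite{mn} and Liokumovich--Maximo \cite{lm}. The recent preprint \cite{oa} bounds the diameters of the fibers in all dimensions.

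\medskip
\noindent{\bf Remark.} For any metric on $S^2$, the three quantities $\Kcw$, $\waist$ and $1/\Sc^{\max}$ are constant multiples of the area. On a large class of higher dimensional manifolds, the K-cowaist bounds the stable $2$-systole \cite{st}.

\medskip
Two questions arise from this picture. Is $\waist\le C_n\Kcw$? That would prove the waist conjecture for closed spin manifolds. And can (\ref{ineq}) be reversed, up to a constant, on a sphere, where topology does not obstruct positive scalar curvature? To our knowledge neither question had been decided.

We answer the first negatively for all $n\ge4$ (Theorem \ref{thA}), and the second negatively for $n=3$ (Theorem \ref{thB}). Precisely,
\[
\inf_g\frac{\Kcw(S^n,g)}{\waist(S^n,g)}=0\quad(n\ge4),
\qquad
\inf_g\ \Sc^{\max}(S^3,g)\cdot\Kcw(S^3,g)=0 .
\]
The first question remains open for $n=3$, and the second for $n\ge4$.

In both constructions we shrink a part of the sphere. In the limit, the relations in the fundamental group of that part become relations between holonomies. We choose relations that have only trivial solutions near the identity of a unitary group. The closest earlier results that we know are Guth's surfaces with large Urysohn width and small hypersphericity \cite{gu}, and Schick's manifold on which minimal hypersurfaces obstruct positive scalar curvature while the index does not \cite{sc}. Both need a large fundamental group.

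Section 2 defines a K-cowaist for families and reduces its estimation to holonomy. Section 3 treats the waist in dimensions $n\ge 4$, and Section 4 treats the three-sphere. Section 5 collects the remaining questions.

\section{A K-cowaist for families}

To cover all versions of (\ref{kcw}) at once, we estimate a larger invariant. Let $P$ be a compact manifold, and let $E\to X\times P$ be a Hermitian bundle with unitary connection. Write $\|R^E\|_X$ for the supremum of $\|R^E(e_1,e_2)\|$ over orthonormal pairs tangent to $X$.

\begin{defi}
We set $\cw(X,g)=\sup\|R^E\|_X^{-1}$. The supremum is over all $P$ and all $E$ that are not isomorphic, as vector bundles, to a pullback from $P$.
\end{defi}

A pullback from $P$ has no nonzero Chern number on $X\times P$. Taking for $P$ a point, a torus or a sphere, we get
\begin{equation}\label{compare}
\Kcw(X,g)\le\cw(X,g)
\end{equation}
for the even, the odd and the stabilized K-cowaist. The connections $d+t\,u^{-1}du$ are covered as well. Since $u$ conjugates the two ends of this path, it defines a family with $P=S^1$.

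Fix a base point $o\in X$. A \emph{path system} is a finite open cover $\{U_\alpha\}$ of $X$, together with piecewise smooth paths $\gamma_{\alpha,x}$ from $o$ to $x\in U_\alpha$. The paths are required to have bounded length and to depend smoothly on $x$. For $x\in U_\alpha\cap U_\beta$, the loop formed by $\gamma_{\alpha,x}$ and the reverse of $\gamma_{\beta,x}$ is called a \emph{comparison loop}. Given a unitary connection over $X$ and a loop $\gamma$, put
\[
h(\gamma)=\|\operatorname{hol}(\gamma)-1\|.
\]
The next lemma is a parametrized form of Gromov's proof that simply connected manifolds have finite K-area \cite[\S4]{g1}.

\begin{lem}\label{triv}
Suppose that a path system and $\epsilon>0$ have the following property: for every unitary connection over $X$ with $\|R\|\le\epsilon$, every comparison loop satisfies $h<1$. Then $\cw(X,g)\le1/\epsilon$.
\end{lem}

\begin{proof}
Let $\|R^E\|_X\le\epsilon$, and let $\tau_\alpha:E_{(o,p)}\to E_{(x,p)}$ be parallel transport along $\gamma_{\alpha,x}\times\{p\}$. Choose a partition of unity $\chi_\alpha$ subordinate to the cover, and put $\tau=\sum\chi_\alpha\tau_\alpha$. Over $U_\beta\times P$ we have $\|\tau_\beta^{-1}\tau-1\|<1$. Hence $\tau$ is an isomorphism from the pullback of $E|_{\{o\}\times P}$ to $E$.
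\end{proof}

The function $h$ is subadditive, and it is invariant under inversion and conjugation. If $\|R\|\le\epsilon$ and $D$ is a piecewise smooth map of a disc, then
\begin{equation}\label{area}
h(\partial D)\le\epsilon\Area(D).
\end{equation}
This standard estimate follows by differentiating the holonomy along a family of based loops that sweeps out $D$; see \cite[\S4]{g1}. We also have
\begin{equation}\label{alg}
h([\alpha,\beta])\le2h(\alpha)h(\beta),
\qquad
h(\gamma)\le h(\gamma^2)\ \text{ if }h(\gamma)\le1 .
\end{equation}
The first inequality is the classical commutator estimate, which comes from $AB-BA=(A-1)(B-1)-(B-1)(A-1)$. For the second, write $A-1=(A^2-1)(A+1)^{-1}$ and note that $\|(A+1)^{-1}\|\le1$ when $\|A-1\|\le1$. None of these estimates depends on the rank.

Our metrics have the adiabatic form
\begin{equation}\label{adia}
g_\delta=g_0+\delta^2g_{\rm round},
\end{equation}
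where $g_0$ is a smooth nonnegative symmetric tensor on $S^n$. Once $g_0$ and $\epsilon$ are fixed, $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly over all connections satisfying $\|R\|\le\epsilon$ for $g_\delta$.

By (\ref{area}), a homotopy of bounded round area inside the zero set of $g_0$ changes $h$ by $o(1)$. We will also use the following elementary fact. In a compact manifold with boundary, the loops of bounded length can be moved to finitely many fixed loops by homotopies of bounded area.

\section{Large waist, the case of dimension at least four}

In this section $n\ge4$, all chains have coefficients in $\Z/2$, and the constants $C$ depend only on $n$. We identify $S^n$ with $\R^n\cup\{\infty\}$ by stereographic projection.

A \emph{square} is a $2$-cell of the standard cubulation of $\R^n$. The dual cubulation is the translate of the standard one by $(\frac12,\dots,\frac12)$. Let $\mathcal K$ be its $(n-2)$-skeleton, that is, the set of points with at least two coordinates in $\Z+\frac12$.

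We will make twice the boundary of each square cheap to fill, while the boundary itself stays expensive. That a doubled curve in $\R^4$ can be unexpectedly cheap to fill was first observed by L.~C.~Young \cite{y}.

\begin{lem}\label{discs}
There is a closed $\Z^n$-invariant set $T\subset\R^n$ with the following properties.
\begin{enumerate}
\item[(i)] For every square $s$, the loop $(\partial s)^2$ bounds a piecewise smooth disc in $T$.
\item[(ii)] There is a $\Z^n$-equivariant chain map $\Phi$ from the cellular chains of $\mathcal K$ to the affine singular chains of $\R^n\setminus T$, which sends each vertex to itself.
\end{enumerate}
\end{lem}

\begin{proof}
At the center of a square $s$ take Euclidean coordinates $(z,w,y)\in\C\times\C\times\R^{n-4}$. Choose them so that $s$ lies in $\{w=0,\,y=0\}$ and its dual cell $s^*$ lies in $\{z=0\}$. Let $\chi:\C\to[0,1]$ be a cutoff function, equal to $1$ near $0$ and supported in $|\zeta|<1/10$. Define
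\[
D_s(\zeta)=\big(\zeta^2,\ \chi(\zeta)\zeta,\ 0\big)\qquad\text{for }\zeta^2\in s .
\]
Make these choices $\Z^n$-equivariantly, and let $T$ be the union of the images of the $D_s$. Then (i) holds.

The disc $D_s$ leaves $s$ only inside the ball of radius $1/5$ about its center. These balls are disjoint. Each of them meets no other square, and meets $\mathcal K$ only in the interior of $s^*$. It follows that $T\cap\mathcal K$ is the set of centers of squares. On cells of dimension less than $n-2$ we can therefore define $\Phi$ by barycentric subdivision.

Near the center of $s$, the set $T$ is $\{z=w^2,\,y=0\}$. Let $B$ be a small box for the coordinates $(z-w^2,w,y)$. The map $(z-w^2,y)$ is a homotopy equivalence from $B\setminus T$ to $\R^{n-2}\setminus\{0\}$. On a small sphere about the center in $s^*$, it equals $(w,y)\mapsto(-w^2,y)$, which has degree two. So this sphere bounds mod $2$ in $B\setminus T$. Hence $\Phi(\partial s^*)$ bounds an affine chain in the open set $\R^n\setminus T$. Take such a chain as $\Phi(s^*)$ for one cell in each $\Z^n$-orbit, and extend by translation.
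\end{proof}

Write $|\Phi\sigma|$ for the support of $\Phi(\sigma)$. By periodicity there is a cube $I=[-\rho,\rho]^n$, with $\rho=\rho(n)>0$, such that all the sets $|\Phi\sigma|+I$ miss $T$.

Fix a positive integer $N$. Let $A$ be the union of the sets $|\Phi\sigma|+I$ over the cells $\sigma$ of $\mathcal K$ contained in $[0,N]^n$. Choose a smooth compactly supported function $\phi:\R^n\to[0,1]$ that equals $1$ near $A$ and vanishes on $T$. In (\ref{adia}) take
\[
g_0=\phi^2g_{\rm eucl}.
\]
Then $g_\delta$ is conformal to the round metric.

\begin{lem}\label{cwA}
For all sufficiently small $\delta$, one has $\cw(S^n,g_\delta)\le2n^2$.
\end{lem}

\begin{proof}
Put $\epsilon=1/(2n^2)$, and choose an integer $L$ such that $\phi$ is supported in $(-L,L)^n$. For each square $s$ in $[-L,L]^n$, inequality (\ref{area}) gives
\[
h(\partial s)\le\epsilon+o(1),\qquad h\big((\partial s)^2\big)=o(1).
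\]
By (\ref{alg}), $h(\partial s)=o(1)$. Every edge loop in $[-L,L]^n$ is, up to backtracking, a product of conjugates of boundaries of squares. So $h=o(1)$ for each fixed edge loop.

Cover $S^n$ by the cubes $U_m=m+(-1,1)^n$, for $m\in\Z^n\cap[-L,L]^n$, and by $U_\infty=S^n\setminus[-L,L]^n$. Join $o=0$ to $x\in U_m$ by a fixed edge path to $m$, followed by a segment. Join $o$ to $x\in U_\infty$ by a fixed edge path to a corner of $[-L,L]^n$, the ray from that corner to $\infty$, and the ray from $\infty$ to $x$.

A comparison loop for $U_m$ and $U_{m'}$ splits into one of finitely many edge loops and a short loop. The short loop consists of at most $n$ edges from $m$ to $m'$ and two segments to $x$. Its cone to $x$ has Euclidean area at most $n^2$. Thus $h\le\frac12+o(1)$.

A comparison loop for $U_m$ and $U_\infty$ splits into one of finitely many edge loops and a loop of bounded round length in $\overline U_\infty$. Coning the latter to $\infty$ gives $h=o(1)$. Now apply Lemma \ref{triv}.
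\end{proof}

For the waist we use random simplices, in the spirit of Gromov's overlap theorem \cite{g2} and Karasev's proof of it \cite{k}. Here the simplices have to avoid $T$.

For integers $a,b$, let $q(a)$ be the point $a+\frac12$, and let $q(a,b)$ be the cellular interval between $q(a)$ and $q(b)$. Let $q$ vanish on longer tuples. Then $q$ is a chain map for the usual boundary operator on tuples. For $m_0,\dots,m_j\in\Z^n$, with coordinates $m_i^1,\dots,m_i^n$, put
\[
Q(m_0,\dots,m_j)=\sum_{0=i_0\le\dots\le i_n=j}
q(m^1_{i_0},\dots,m^1_{i_1})\times\dots\times q(m^n_{i_{n-1}},\dots,m^n_{i_n}).
\]
This is a $j$-chain of the dual cubulation.

Give $\Omega=\{0,\dots,N-1\}^n\times I$ the uniform probability measure. For $\omega_i=(m_i,t_i)\in\Omega$ and $k\le n-2$, put
\begin{equation}\label{delta}
\Delta(\omega_0,\dots,\omega_k)=\sum_{j=0}^k\Phi\big(Q(m_0,\dots,m_j)\big)\oplus[t_j,\dots,t_k].
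\end{equation}
Here $[t_j,\dots,t_k]$ is the affine simplex, and $\oplus$ is the cross product followed by addition $\R^n\times\R^n\to\R^n$. Both $Q$ and $\Delta$ are obtained by composing Alexander--Whitney maps with chain maps, so both are chain maps. Each $\Delta(\omega_0)$ is a point.

The \emph{carrier} of $(\omega_0,\dots,\omega_k)$ is the union of the sets
\[
|\Phi\sigma|+\operatorname{conv}(t_j,\dots,t_k)
\]
over all $j$ and all cells $\sigma$ that occur in $Q(m_0,\dots,m_j)$. It is a compact subset of $A$ and contains the support of (\ref{delta}). For a compact set $S\subset S^n$, let $B(S)\subset\Omega^{n-1}$ be the closed set of tuples that have a subsequence whose carrier meets $S$.

\begin{lem}\label{prob}
One has $\Prob B(S)\le CN^{-2}\,\HH_{g_\delta}(S)$.
\end{lem}

\begin{proof}
It suffices to treat one subsequence $(\omega_0,\dots,\omega_k)$ and one value of $j$. At most $\binom nj$ terms of $Q(m_0,\dots,m_j)$ can be nonzero. Each of them is a box with $n-j\ge2$ factors that are points, and these points are independent and uniformly distributed among $N$ values. So a given cell $\sigma$ occurs with probability at most $2^nN^{-2}$. This event is independent of the $t_i$.

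Put $S_\sigma=S\cap(|\Phi\sigma|+I)$, and let $\Pi$ be one of the boundedly many simplices of $\Phi(\sigma)$. Fix the differences $t_i-t_k$. Then $\Pi+\operatorname{conv}(t_j,\dots,t_k)$ is the translate by $t_k$ of a fixed subset of an affine $(n-2)$-plane. Project orthogonally along this plane. If the translate meets $S_\sigma$, then the projection of $t_k$ lies in a fixed translate of the projection of $S_\sigma$. Such $t_k\in I$ form a set of volume at most $C\HH_{\rm eucl}(S_\sigma)$. Integrating over the differences, we find that $|\Phi\sigma|+\operatorname{conv}(t_j,\dots,t_k)$ meets $S$ with probability at most $C\HH_{\rm eucl}(S_\sigma)$.

The sets $|\Phi\sigma|+I$ have bounded overlap, and $g_\delta\ge g_{\rm eucl}$ near $A$. Summing over the cells $\sigma$ in $[0,N]^n$ gives the claim.
\end{proof}

\begin{theo}\label{thA}
For each $n\ge4$ there is $c_n>0$ with the following property. For every $N$ there is a conformally round metric $g$ on $S^n$ such that
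\[
\Kcw(S^n,g)\le\cw(S^n,g)\le2n^2,\qquad\waist(S^n,g)\ge c_nN^2 .
\]
More generally, let $Y$ be a closed smooth $n$-manifold and $f:Y\to S^n$ a continuous map of odd degree. Then every continuous map $F$ from $Y$ to a simplicial complex $Z$ of dimension at most $n-2$ has a fiber with $\HH_g\big(f(F^{-1}(z))\big)\ge c_nN^2$.
\end{theo}

\begin{proof}
Take $g=g_\delta$ as in Lemma \ref{cwA}, and put $\beta=(2\,n!)^{-n}$. By Lemma \ref{prob}, it is enough to derive a contradiction from the assumption that
\[
\Prob B\big(f(F^{-1}(z))\big)<\beta\qquad\text{for all }z\in Z .
\]
We may assume that $Z$ is finite. If compact sets $S_i$ decrease to $S$, then the $B(S_i)$ decrease to $B(S)$. So, after subdividing $Z$, we have $\Prob B(S_v)<\beta$ for every vertex $v$. Here $S_v=f(F^{-1}(\operatorname{St}v))$, and $\operatorname{St}v$ is the closed star.

We choose a point $\omega_\tau\in\Omega$ for each simplex $\tau$ of $Z$, by induction on the dimension. The requirement concerns the flags $v=\tau_0\subset\dots\subset\tau_m$ with $\dim\tau_i=i$. For each such flag, the probability of $B(S_v)$, with the first $m+1$ coordinates fixed to be $\omega_{\tau_0},\dots,\omega_{\tau_m}$, must be at most $(2\,n!)^{m+1}\beta$. A given $m$-simplex ends $(m+1)!\le n!$ flags. By Markov's inequality, each flag excludes a set of choices of measure at most $1/(2\,n!)$. So the choice is possible.

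Since $m\le n-2$, all these conditional probabilities are less than $1$. Every chain of simplices $\sigma_0\subsetneq\dots\subsetneq\sigma_k$ is a subsequence of such a flag, which may start at any vertex $v$ of $\sigma_0$. Therefore
\begin{equation}\label{miss}
\Delta(\omega_{\sigma_0},\dots,\omega_{\sigma_k})\ \text{ misses }S_v\text{ for every vertex }v\text{ of }\sigma_0 .
\end{equation}

The chains in (\ref{miss}) define a chain map on the barycentric subdivision $Z'$ of $Z$. Triangulate $Y$ so that $F$ has a simplicial approximation $F':Y\to Z'$. Composing, we get a chain map $\Psi$ from the simplicial chains of $Y$ to the singular chains of $\R^n\subset S^n$. It sends vertices to points.

Let $\eta'$ be a face of a simplex $\eta$ of $Y$, and let $F'(\eta')=(\sigma_0\subsetneq\dots\subsetneq\sigma_k)$. By the definition of a simplicial approximation, $F(\eta)\subset\operatorname{St}v$ for every vertex $v$ of $\sigma_0$. By (\ref{miss}), $\Psi(\eta')$ misses $f(\eta)$.

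Order the vertices of $Y$ and form the chain
\[
\xi=\sum_{[y_0,\dots,y_n]}\ \sum_{i=0}^nf_\#[y_0,\dots,y_i]\times\Psi[y_i,\dots,y_n],
\]
where the first sum is over the $n$-simplices of $Y$. This is the image of the Alexander--Whitney diagonal of the fundamental cycle. So it is a cycle in $S^n\times S^n$, and by the previous paragraph it misses the diagonal.

The map $\Psi$ preserves the augmentation. It vanishes on homology in positive degrees, because it factors through $\R^n$. Hence
\[
[\xi]=f_*[Y]\times[{\rm pt}]=[S^n]\times[{\rm pt}].
\]
This class has intersection number $1$ mod $2$ with the diagonal, a contradiction.
\end{proof}

\section{The three dimensional case}

The discs of Lemma \ref{discs} need four dimensions. In $S^3$ we use the commutator estimate in (\ref{alg}) instead, and the commutators come from Whitehead doubling. The Whitehead pattern also underlies J.~Wang's theorem that the Whitehead manifold has no complete metric of positive scalar curvature \cite{wj}, whose proof uses stable minimal surfaces.

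Let $V$ be the solid torus exterior of one component of the Whitehead link. Let $V'\subset\operatorname{int}V$ be a tubular neighborhood of the other component, and put $W=V\setminus\operatorname{int}V'$. Denote by $\mu,\lambda\subset\partial V$ the meridian and the preferred longitude of $V$. Thus $\lambda$ is a meridian of the first component. We use two classical facts \cite{r,t}.
\begin{enumerate}
\item[(W1)] The link has two bridges and linking number zero. So $\pi_1W$ is generated by a meridian $a$ of $V'$ and a conjugate $b$ of $\lambda$, and $\mu$ is null-homologous in $W$. Consequently $\mu$ is a product of some number $k$ of conjugates of $[a,b]^{\pm1}$.
\item[(W2)] The link is hyperbolic. So $W$ is aspherical, and both of its boundary tori are $\pi_1$-injective.
\end{enumerate}

Fix $N\ge2$, and consider the square grid with vertices $v\in\{1,\dots,N\}^2$. Draw the plane circle of radius $0.6$ about each vertex. Two circles cross exactly when their centers are adjacent, and then they cross twice. Choose the crossings so that each adjacent pair forms a Hopf link. This gives a link with components $J_v$, lying close to the plane.

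Embed $V$ as a thin tubular neighborhood $V_v$ of $J_v$, sending $\lambda$ to the preferred longitude. Write $V'_v$, $\mu_v$, $\lambda_v$ for the images of $V'$, $\mu$, $\lambda$. Put $T=S^3\setminus\bigcup_v\operatorname{int}V_v$.

Give $S^2$ the round metric of area $1$. Fix a smooth map $D^2\to S^2$ that takes a smaller open disc diffeomorphically onto the complement of a pole, and takes the rest to the pole. Identify $V'$ with $D^2\times\R/\Z$. Projecting to $D^2$ and extending by the pole, we get smooth maps $p_v:S^3\to S^2$ that are constant outside $V'_v$. In (\ref{adia}) take
\[
g_0=\sum_vp_v^*g_{S^2}.
\]

\begin{lem}\label{cwB}
There is a constant $C$, independent of $N$, such that $\cw(S^3,g_\delta)\le C$ for all sufficiently small $\delta$.
\end{lem}

\begin{proof}
Let $\|R\|\le\epsilon$, and put $m=\max_vh(\mu_v)$ and $l=\max_vh(\lambda_v)$. A meridian disc of $V'_v$ has area $1+o(1)$, so its boundary has $h\le2\epsilon$ for small $\delta$. The tensor $g_0$ vanishes on each copy of $W$. Thus (W1) and (\ref{alg}) give
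\[
m\le4k\epsilon\,l+o(1).
\]
The component $J_v$ has at most four undercrossings. By the Wirtinger presentation, $\lambda_v$ is homotopic in $T$ to a product of at most four conjugates of meridians $\mu_{v'}^{\pm1}$. Hence
\[
l\le4m+o(1).
\]
If $\epsilon\le1/(32k)$, the two inequalities give $m=o(1)$. The $\mu_v$ normally generate $\pi_1T$. It follows that
\begin{equation}\label{outer}
h(\gamma)=o(1)\quad\text{uniformly for loops }\gamma\subset T\text{ of bounded round length.}
\end{equation}

We now build a path system. Enlarge $V$ by a collar to a model solid torus $V^+$ with a fixed metric. Independently of $N$, fix finitely many coordinate balls in $\operatorname{int}V^+$ that cover $V$. Fix also paths in $V^+$ from a point $x_0\in\partial V$ to the points of these balls. Transplant these data to disjoint copies $V_v^+\supset V_v$, and join a base point $o\in T$ to each copy of $x_0$ by a path in $T$. Cover the rest of $S^3$ by balls in $\operatorname{int}T$, with paths in $T$.

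Up to conjugation, each comparison loop is a product of two loops, either of which may be constant. One lies in $T$ and has bounded round length. The other lies in some $V_v^+$ and has length bounded independently of $N$ in the model metric. For an overlap of balls of the two different kinds, this splitting is obtained by joining $x$ to $x_0$ inside the collar.

The first loop is covered by (\ref{outer}). The second is homotopic in $V_v^+$ to a bounded power of $\lambda_v\subset T$, through a homotopy of bounded model area. For small $\delta$, the metric $g_\delta$ on $V_v^+$ is at most a fixed multiple of the model metric. So all comparison loops satisfy $h\le C_1\epsilon+o(1)$, with $C_1$ independent of $N$. Take $\epsilon=\min\{1/(32k),\,1/(2C_1)\}$ and apply Lemma \ref{triv}.
\end{proof}

For $y\in S^2$ different from the pole, $K_{v,y}=p_v^{-1}(y)$ is a circle parallel to the core of $V'_v$. Let $\nu$ be the average over $v$ of the probability measures $p_v^*(d\Area)\wedge d\theta$ on $V'_v$, where $\theta\in\R/\Z$.

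Let $\Sigma$ be a closed oriented surface, possibly disconnected, with a piecewise smooth map $\varphi:\Sigma\to S^3$. The multiplicity of a $3$-chain bounded by $\varphi$ is a locally constant function
\[
w:S^3\setminus\varphi(\Sigma)\to\Z .
\]
We call it a \emph{winding function}. It is unique up to an additive constant. Put $c=1/4400$. We say that $(\Sigma,\varphi)$ is \emph{small} if the total genus of $\Sigma$ and the $g_\delta$-area of $\varphi$ are both at most $cN$.

\begin{lem}\label{small}
A small surface has a unique winding function $w_\Sigma$ with $\nu\{w_\Sigma\ne0\}\le1/10$.
\end{lem}

\begin{proof}
Uniqueness is clear. Let $w$ be any winding function. Call a vertex $v$ \emph{heavy} if $\Area(p_v\circ\varphi)\ge1/20$. There are at most $20cN$ heavy vertices. For every other vertex $v$, the circle $K_{v,y}$ misses $\varphi(\Sigma)$ for a set of $y$ of measure at least $19/20$. Call these circles \emph{free}. The function $w$ is constant on each free circle.

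Call an edge $vv'$ of the grid \emph{cut} if neither end is heavy and $w$ takes different values on some free $K_{v,y}$ and some free $K_{v',y'}$. We claim that at most $200cN$ edges are cut.

Consider $r$ cut edges whose midpoints are at mutual distance at least $3$. Let $L_1,\dots,L_r$ be corresponding two-component links $K_{v,y}\cup K_{v',y'}$. They lie in disjoint balls, so
\[
\pi_1\Big(S^3\setminus\bigcup_iL_i\Big)=G=G_1*\dots*G_r,\qquad G_i=\pi_1(S^3\setminus L_i).
\]
The exterior of $L_i$ consists of two copies of $W$ glued to the Hopf link exterior $T^2\times[0,1]$. By (W2) it is aspherical. Thus $H_2(G_i)=H_2(S^3\setminus L_i)\cong\Z$. By Alexander duality, the class of $\Sigma$ in this group is the difference of the values of $w$ on the two components of $L_i$. Hence all $r$ coordinates of the class of $\Sigma$ in $H_2(G)=\bigoplus_iH_2(G_i)$ are nonzero.

On the other hand, a component of $\Sigma$ of genus $p$ has an image $H\subset G$ generated by $2p$ elements. By Kurosh's theorem, $H$ is a free product of a free group and of nontrivial subgroups conjugate into the $G_i$. By Grushko's theorem, there are at most $2p$ factors of the second kind. So the image of $H_2(H)$ in $H_2(G)$ lies in the sum of at most $2p$ of the $H_2(G_i)$. Adding over the components gives $r\le2cN$. Fewer than $100$ midpoints of edges lie at distance less than $3$ from a given one. A greedy choice of cut edges now proves the claim.

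In total there are at most $220cN=N/20$ heavy vertices and cut edges. So at least $19N/20$ rows and at least $19N/20$ columns of the grid contain none of them. The union of these rows and columns is connected. Therefore $w$ takes a single value on all the free circles at its vertices. These circles have total $\nu$-measure at least $(19/20)^2>9/10$. Subtract that value from $w$.
\end{proof}

The normalized winding functions have two properties.
\begin{enumerate}
\item[(a)] If $\Sigma=\Sigma_1\sqcup\Sigma_2$ is small, then $w_\Sigma=w_{\Sigma_1}+w_{\Sigma_2}$.
\item[(b)] Suppose that two small surfaces lie in a set $\mathcal N$ with $\nu(\mathcal N)\le1/2$ and are homologous in $\mathcal N$. Then their normalized winding functions agree outside $\mathcal N$.
\end{enumerate}
In each case the difference of the two sides is a constant that vanishes on a set of positive measure.

\begin{prop}\label{sweep}
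Let $Y$ be a closed oriented $3$-manifold, $f:Y\to S^3$ a smooth map of nonzero degree, and $u$ a Morse function on $Y$. Then some component $\Sigma$ of a regular level of $u$ has genus greater than $cN$, or satisfies $\Area_{g_\delta}(f|_\Sigma)>cN/2$.
\end{prop}

\begin{proof}
Suppose not. For a regular value $t$, orient $u^{-1}(t)$ as the boundary of $\{u\le t\}$. Let $d_t$ be the local degree of the restriction of $f$ to $\{u\le t\}$. It is a winding function for $u^{-1}(t)$, so
\begin{equation}\label{dt}
d_t=e(t)+\sum_\Sigma w_\Sigma
\end{equation}
for an integer $e(t)$. The sum is over the components of the level. We have $e(t)=0$ for $t<\min u$, and $e(t)=\deg f$ for $t>\max u$. To reach a contradiction, we show that $e$ is constant on the regular values near any given $t_0\in\R$.

The set $f(u^{-1}(t_0))$ is $\nu$-null. So there is a slab $Y_0=u^{-1}[t_0-\eta,t_0+\eta]$, with $\eta>0$, whose image $\mathcal N=f(Y_0)$ has $\nu(\mathcal N)\le1/2$. Let $t$ be a regular value very close to $t_0$. By the Morse lemma, near a critical point of value $t_0$ the level $u^{-1}(t)$ is empty, a small sphere, two discs, or a thin neck. Discard the small spheres, and compress the necks along small discs in $Y_0$. Call the components of the resulting surface \emph{pieces}.

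Compression does not increase the total genus. It changes the area by an amount that tends to zero as $t\to t_0$. So the pieces that come from one component $\Sigma$ together form a small surface, homologous to $\Sigma$ in $Y_0$. By (a) and (b), the sum in (\ref{dt}) agrees outside $\mathcal N$ with the sum of the normalized winding functions of all the pieces.

The pieces correspond bijectively to the components of $u^{-1}(t_0)$ minus its critical points. Each piece is homologous in $Y_0$ to the closure of the corresponding component. By (b), the sum over the pieces is independent of $t$ outside $\mathcal N$. The same is true of $d_t$.  Hence $e(t)$ is independent of $t$.
\end{proof}

The link with scalar curvature is the following consequence of the main theorem of \cite{lm}.

\begin{theo}[Liokumovich--Maximo]\label{lm}
There is a universal constant $c_0$ such that every closed Riemannian $3$-manifold with $\Sc\ge\Lambda>0$ has a Morse function for which each component of each regular level has area at most $c_0/\Lambda$ and genus at most $c_0$.
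\end{theo}

\begin{theo}\label{thB}
For every $\sigma>0$ there is a metric $g$ on $S^3$ such that
\[
\Kcw(S^3,g)\le\cw(S^3,g)\le1,\qquad\Sc^{\max}(S^3,g)\le\sigma .
\]
\end{theo}

\begin{proof}
Take $N\ge c_0/c$, and take $\delta$ as in Lemma \ref{cwB}. Suppose that $Y$ has $\Sc\ge\Lambda>0$ and dominates $(S^3,g_\delta)$ through a map $f$. Apply Proposition \ref{sweep} to the Morse function of Theorem \ref{lm}. All regular level components have genus at most $cN$. So one of them satisfies
\[
cN/2<\Area_{g_\delta}(f|_\Sigma)\le\Area_Y(\Sigma)\le c_0/\Lambda .
\]
Thus $\Sc^{\max}(S^3,g_\delta)\le2c_0/(cN)$. The metric $g=C^{-1}g_\delta$, with $C$ from Lemma \ref{cwB}, has $\cw\le1$ and $\Sc^{\max}\le2c_0C/(cN)$. It remains to take $N$ large and to recall (\ref{compare}).
\end{proof}

\begin{rk}
Only curvature along $S^3$ enters $\cw$, and neither the rank nor the parameter space is restricted. So the bound on $\Sc^{\max}$ in Theorem \ref{thB} cannot be obtained by applying the Lichnerowicz formula to a topologically nontrivial family of bundles pulled back from $(S^3,g)$, with the curvature estimated by its supremum norm. Every such family has curvature of norm at least $1$, however small $\sigma$ is.
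\end{rk}

\section{Final remarks}

Our two theorems leave complementary cases open.

The genus cannot be dropped from Proposition \ref{sweep}. Indeed, the tori $p_v^{-1}(\text{circle})$ and all surfaces outside the $V'_v$ have area tending to zero with $\delta$. So in dimension three we have shown only that the K-cowaist fails to control slicings by surfaces of bounded genus.

\medskip
\noindent{\bf Question}: Is there a constant $C$ such that $\waist(S^3,g)\le C\,\Kcw(S^3,g)$ for all metrics $g$?
\medskip

For $n\ge4$ we have no substitute for Theorem \ref{lm}, and we do not prove that (\ref{ineq}) fails to reverse. Theorem \ref{thA} neither proves nor disproves the waist conjecture. It shows that the conjecture cannot be deduced from Theorem \ref{gr} by a comparison of the two invariants.

\begin{rk}
Frenck, Schick and Sch\"onlinner \cite{fss} ask for odd K-theory cycles that are coupled closely enough to a general metric of nonnegative curvature operator to give scalar curvature rigidity in odd dimensions. Theorem \ref{thB} shows that, for general metrics on $S^3$, there are scalar curvature bounds which such cycles do not detect. Our construction gives no control on the sign of the curvature, so their question remains open.
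\end{rk}

\end{document}
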